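\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{enumerate}

\title[Realization and injective differentials]{Realization of Lie algebras, crossed modules\\ and injective differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremv}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lasu}{\mathfrak{L}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hL}{\widehat{\mathbb{L}}}
\newcommand{\ov}{\overline}
\newcommand{\ner}{\mathrm{Ner}}
\newcommand{\cdgl}{\mathbf{cdgl}}
\newcommand{\sset}{\mathbf{Sset}}
\newcommand{\crmod}{\mathbf{CrMod}}
\newcommand{\cC}{\mathcal{C}}
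\newcommand{\cI}{\mathcal{I}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\begin{abstract}
A complete differential graded Lie algebra $L=L_0\oplus L_1$ has a simplicial
realization $\langle L\rangle$ and an associated crossed module $\mathcal{C}(L)$.
F\'elix and Tanr\'e proved that $\langle L\rangle$ is naturally isomorphic to the
classifying space of $\mathcal{C}(L)$.

We give a short proof of this theorem. When the differential $L_1\to L_0$ is
injective, the simplices of both spaces are triangular arrays in the group $L_0$,
and the isomorphism is the substitution $h_{ij}=x_{ij}x_{i+1,j}^{-1}$. The general
case follows from the Yoneda lemma, because in each dimension both functors are
represented by Lie algebras with an injective differential.
\end{abstract}

\maketitle

\section*{Introduction}

Buijs, F\'elix, Murillo and Tanr\'e have extended Quillen's rational homotopy
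theory to spaces with an arbitrary fundamental group by working in the category
$\cdgl$ of complete differential graded Lie algebras (\cite{book}). The passage
from algebra to spaces uses Lie models $\lasu_k$ of the standard simplices: the
\emph{realization} of a cdgl $L$ is the simplicial set
$$\langle L\rangle_\bullet=\Hom_{\cdgl}(\lasu_\bullet,L).$$

\medskip
For $L=L_0$, F\'elix and Tanr\'e identified $\langle L\rangle$ with the bar
construction of the Baker-Campbell-Hausdorff group of $L$ (\cite{bar}). They then
turned to the full subcategory $\cdgl_{\leq1}$ of the cdgl's $L=L_0\oplus L_1$.
The differential of such an $L$ underlies a crossed module $\cC(L)$, which has a
classifying simplicial set $B\cC(L)$. The subject of this text is their main result
(\cite[Theorem 1]{FT}), stated here with a uniqueness property that comes with
our proof.

\begin{theoremv}\label{thm:main}
There is an isomorphism of simplicial sets
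$\varphi\colon\langle L\rangle\to B\cC(L)$, natural in the complete differential
graded Lie algebra $L=L_0\oplus L_1$. Thus the two functors from $\cdgl_{\leq1}$
to simplicial sets in the triangle
$$\xymatrix{
\cdgl_{\leq1}\ar[rr]^-{\langle-\rangle}\ar[dr]_-{\cC}&&\sset\\
&\crmod\ar[ur]_-{B}&
}$$
are isomorphic. Moreover, exactly one such natural isomorphism is the identity on
the set of $1$-simplices, $\langle L\rangle_1=L_0=B\cC(L)_1$.
\end{theoremv}

The proof in \cite[Sections 5 and 6]{FT} treats an arbitrary $L$ directly. It
puts coordinates on $\langle L\rangle_k$ by a recursion in the group $L_1$,
constructs a twisting function with values in iterated semi-direct products of
$L_1$ and $L_0$, verifies the twisting identities, and shows that the induced map
is bijective. A related theorem of Bressler, Gorokhovsky, Nest and Tsygan
(\cite{BGNT}) compares Hinich's realization of a nilpotent dgl with the nerve of
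its Deligne $2$-groupoid; it provides a homotopy equivalence rather than an
isomorphism.

\medskip
Our observation is that \emph{it suffices to prove the theorem when
$d\colon L_1\to L_0$ is injective}. In that case $\cC(L)$ is the inclusion of a
normal subgroup, simplices are determined by their edges, and the theorem comes
down to the identity $(xy^{-1})(yz^{-1})=xz^{-1}$ in the group $L_0$. We need no
twisting function, no coordinates on $\langle L\rangle_k$ for a general $L$, and
no formula for the differential of the tetrahedron. Once $\cC(L)$ is defined, the
proof makes no computation in the group $L_1$ or in a semi-direct product.

\medskip
The reduction grows out of a device of \cite[Section 2]{FT}, where the axioms of
$\cC(L)$ are checked one by one on universal examples with an injective
differential; a similar argument enters one step of \cite[Section 6]{FT}. We apply
the idea once, to the whole statement, so that it produces the map, its inverse and
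all the simplicial identities together. The fact behind it has a known analogue for
groups: the free objects among crossed modules are inclusions of normal subgroups
(\cite{CCG}).

\medskip
Sections~\ref{sec:lie} and~\ref{sec:crossed} define the objects in the statement.
The proof occupies Sections~\ref{sec:injective} and~\ref{sec:proof}, and uses no
result of \cite{bar} or \cite{FT}.

\tableofcontents

\section*{Conventions and notation}

Vector spaces are rational and differentials have degree $-1$. We write
$\ad_x=[x,-]$ and $[k]=\{0,\dots,k\}$. Groups are written multiplicatively, with
unit $1$, and act on the left, by $(n,m)\mapsto{}^nm$. The coface $\delta^p$ is the
monotone injection that misses $p$, and the codegeneracy $\sigma^p$ is the monotone
surjection that takes the value $p$ twice. They induce the operators $d_p$ and $s_p$
of a simplicial set.

\section{Background on the realization of cdgl's}\label{sec:lie}

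A \emph{cdgl} is a differential graded Lie algebra $L$ with differential ideals
$L=F^1\supset F^2\supset\cdots$ satisfying $[F^p,F^q]\subset F^{p+q}$ and
$L=\varprojlim L/F^n$. Morphisms preserve the filtrations. The quotient of a cdgl
by a closed differential ideal is a cdgl for the quotient filtration.

The Baker-Campbell-Hausdorff (BCH) series defines a group law $x*y$, also written
$xy$, on $L_0$; its unit is the zero vector. We have the classical identities
$$x*y*x^{-1}=e^{\ad_x}(y)\qquad\text{and}\qquad
e^{\ad_{x*y}}=e^{\ad_x}\circ e^{\ad_y}\ \text{ on }L.$$

For a finite dimensional graded vector space $V$, let $\LL^n(V)$ be the span of the
brackets of length $n$ in the free graded Lie algebra on $V$. The free complete Lie
algebra $\hL(V)$ is, degree by degree, the product of the $\LL^n(V)$, filtered by
length. A linear map $V\to L$ of degree $0$ extends uniquely to a morphism of
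complete graded Lie algebras $\hL(V)\to L$. If $d$ is a differential on $\hL(V)$,
its \emph{linear part} $\partial$ is the component of $d$ that preserves length.

\medskip
The cosimplicial cdgl $\lasu_\bullet$ is constructed in \cite{book}. As a complete
graded Lie algebra, $\lasu_k$ is free on generators $a_{i_0\dots i_p}$ of degree
$p-1$, one for each face $i_0<\dots<i_p$ of the simplex $\Delta^k$. We use only the
following part of its description (\cite[Theorem 6.1 and Proposition 5.14]{book}).
\begin{enumerate}[(i)]
\item The linear part $\partial$ is the simplicial boundary operator.
\item For a vertex, $da_i=-\frac12[a_i,a_i]$.
\item For a triangle, $da_{ijl}=a_{ij}*a_{jl}*a_{il}^{-1}-[a_i,a_{ijl}]$.
\item The morphism $\lasu_q\to\lasu_k$ induced by a monotone map
$\theta\colon[q]\to[k]$ sends $a_{ij}$ to $a_{\theta(i)\theta(j)}$, where
$a_{ii}=0$.
\end{enumerate}

By (ii), the closed ideal generated by the $a_i$ is stable under $d$. The quotient
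is a cdgl $\ov\lasu_k=(\hL(V^k),d)$, where $V^k$ is spanned by the generators of
degree $\geq0$. For $L\in\cdgl_{\leq1}$ we have $L_{-1}=0$, and therefore
\begin{equation}\label{eq:reduced}
\langle L\rangle_k=\Hom_{\cdgl}(\ov\lasu_k,L).
\end{equation}
By (i), $(V^k,\partial)$ is the desuspended chain complex of $\Delta^k$ modulo its
vertices, so that
\begin{equation}\label{eq:acyclic}
H_p(V^k,\partial)=H_{p+1}(\Delta^k)=0\quad\text{for }p>0.
\end{equation}

\section{Crossed modules and their classifying spaces}\label{sec:crossed}

\begin{definition}
A \emph{crossed module} $\cC$ consists of a group $N$, a group $M$ on which $N$ acts
by automorphisms, and a homomorphism $d\colon M\to N$, subject to
$$d({}^nm)=n\,d(m)\,n^{-1}\quad\text{and}\quad{}^{d(m)}m'=m\,m'\,m^{-1}
\qquad(m,m'\in M,\ n\in N).$$
\end{definition}

The crossed module $\cC(L)$ of $L\in\cdgl_{\leq1}$ is obtained by a standard
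exponentiation (compare \cite[Section 7]{FT} and \cite[Section 3.1]{Kap}). For
$a,b\in L_1$, put $[a,b]'=[da,b]$. This bracket is antisymmetric, since
$0=d[a,b]=[da,b]+[db,a]$. For $x\in L_0$, the map $\ad_x$ commutes with $d$, so it
is a derivation of $[-,-]'$; the case $x\in dL_1$ is the Jacobi identity. Hence
$(L_1,[-,-]')$ is a Lie algebra, complete for the filtration of $L$, and
$d\colon L_1\to L_0$ is a Lie morphism. Let $\perp$ be the BCH product of
$[-,-]'$. Then
$$\cC(L)=\bigl(d\colon(L_1,\perp)\to(L_0,*)\bigr),\qquad{}^xa=e^{\ad_x}(a),$$
is a crossed module, functorial in $L$. Its two axioms are the formula for BCH
conjugation, in $L_0$ and in $(L_1,[-,-]')$ respectively.

\medskip
A crossed module $\cC=(d\colon M\to N)$ defines a groupoid whose structure maps are
group homomorphisms (\cite{Loday}). Its objects form the group $N$, its arrows form
the group $M\rtimes N$, and $(m,n)$ joins $n$ to $d(m)n$. The nerve of this groupoid
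is a simplicial group $\ner$. As a set, $\ner_q=M^q\times N$, where
$(m_q,\dots,m_1,n)$ is the string of arrows with vertices
$$n_0=n,\qquad n_j=d(m_j)\,n_{j-1}\quad(1\leq j\leq q).$$
Strings are multiplied arrow by arrow. The face $d_p$ omits the vertex $n_p$, and the
degeneracy $s_p$ repeats it.

\begin{definition}
The \emph{classifying space} of $\cC$ is $B\cC=\ov W(\ner)$, where $\ov W$ is the
classifying functor for simplicial groups (\cite[\S21]{May}). Numbering components
from the left, a $k$-simplex is a sequence $h=(h_0,\dots,h_{k-1})$ with
$h_i\in\ner_{k-1-i}$, and
\begin{equation}\label{eq:wbar}
\begin{aligned}
d_0h&=(h_1,\dots,h_{k-1}),\\
d_ph&=(d_{p-1}h_0,\dots,d_1h_{p-2},\,(d_0h_{p-1})h_p,\,h_{p+1},\dots,h_{k-1}),
&&0<p<k,\\
d_kh&=(d_{k-1}h_0,\dots,d_1h_{k-2}),\\
s_ph&=(s_{p-1}h_0,\dots,s_0h_{p-1},\,1,\,h_p,\dots,h_{k-1}),&&0\leq p\leq k.
\end{aligned}
\end{equation}
\end{definition}

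In particular, as a functor from $\cdgl_{\leq1}$ to sets,
\begin{equation}\label{eq:underlying}
B\cC(L)_k=L_0^{\,k}\times L_1^{\,k(k-1)/2}.
\end{equation}

\section{The case of an injective differential}\label{sec:injective}

Let $\cI$ be the full subcategory of $\cdgl_{\leq1}$ formed by the $L$ for which
$d\colon L_1\to L_0$ is injective. In this section $L\in\cI$. As $\cC(L)$ is a
crossed module, $dL_1$ is a normal subgroup of $(L_0,*)$; we write $\equiv$ for
congruence modulo this subgroup.

\begin{definition}
Let $Z(L)_k$ be the set of families $x=(x_{ij})_{0\leq i\leq j\leq k}$ in the group
$L_0$ such that
$$x_{ii}=1\qquad\text{and}\qquad x_{ij}x_{jl}\equiv x_{il}\quad(i\leq j\leq l).$$
These sets form a simplicial set $Z(L)$, with
$(\theta^*x)_{ij}=x_{\theta(i)\theta(j)}$ for a monotone map $\theta$.
\end{definition}

This is Duskin's nerve (\cite{Duskin}) in the special case of a normal subgroup. We
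identify both sides of Theorem~\ref{thm:main} with it.

\begin{proposition}\label{prop:edges}
The map $f\mapsto(f(a_{ij}))$ is an isomorphism $\langle L\rangle\cong Z(L)$,
natural in $L\in\cI$.
\end{proposition}

\begin{proof}
A morphism of complete graded Lie algebras $f\colon\ov\lasu_k\to L$ amounts to a
choice of elements $x_{ij}=f(a_{ij})\in L_0$ and $y_{ijl}=f(a_{ijl})\in L_1$. If $f$
commutes with the differentials, then (iii) gives
\begin{equation}\label{eq:triangle}
dy_{ijl}=x_{ij}\,x_{jl}\,x_{il}^{-1}\qquad(i<j<l).
\end{equation}
Conversely, assume \eqref{eq:triangle}. Then $df=fd$ on the generators of degree
$\leq1$, hence on all the elements of degree $\leq1$. For a generator $a$ of
degree~$2$, we deduce $d(f(da))=f(dda)=0$, and the injectivity of $d$ gives
$f(da)=0=df(a)$. For a generator of higher degree, both $f(da)$ and $df(a)$ lie in
$L_{\geq2}=0$.

By \eqref{eq:reduced}, $\langle L\rangle_k$ is thus the set of solutions $(x,y)$ of
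\eqref{eq:triangle}. For a given $x$, a solution $y$ exists if and only if
$x\in Z(L)_k$, and it is then unique. The resulting bijections are natural in $L$,
and they are simplicial by (iv).
\end{proof}

\begin{proposition}\label{prop:arrays}
There is an isomorphism $Z(L)\cong B\cC(L)$, natural in $L\in\cI$, which is the
identity of $L_0$ in dimension $1$.
\end{proposition}

\begin{proof}
Since $d$ is injective, a string of arrows is determined by its vertices. So $\ner_q$
is the subgroup of $L_0^{q+1}$ of the sequences whose terms are mutually congruent.
Writing $h_i=(h_{i,i+1},\dots,h_{ik})$, we see a $k$-simplex of $B\cC(L)$ as an array
$(h_{ij})_{0\leq i<j\leq k}$ in $L_0$ whose rows $h_i$ are constant modulo $dL_1$.

On arbitrary arrays in $L_0$, with $x_{jj}=1$, the substitutions
$$h_{ij}=x_{ij}\,x_{i+1,j}^{-1}\qquad\text{and}\qquad
x_{ij}=h_{ij}\,h_{i+1,j}\cdots h_{j-1,j}$$
are inverse to each other. If $x\in Z(L)_k$, then $h_{ij}\equiv x_{i,i+1}$ for every
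$j>i$, so $h\in B\cC(L)_k$. If $h_{ij}\equiv c_i$ for all $j>i$, then
$x_{ij}\equiv c_i\cdots c_{j-1}$, so $x\in Z(L)_k$. We obtain natural bijections
$Z(L)_k\cong B\cC(L)_k$, with $h_{01}=x_{01}$.

Let $\theta$ be a coface or a codegeneracy. The array associated to $\theta^*x$ has
the entry
$$x_{\theta(i),\theta(j)}\;x_{\theta(i+1),\theta(j)}^{-1}$$
in place $(i,j)$. This entry is $h_{\theta(i),\theta(j)}$ whenever
$\theta(i+1)=\theta(i)+1$, which leaves two cases:
\begin{itemize}
\item if $\theta=\delta^p$, $0<p<k$, and $i=p-1$, the entry is
$x_{p-1,\theta(j)}\,x_{p+1,\theta(j)}^{-1}=h_{p-1,\theta(j)}\,h_{p,\theta(j)}$;
\item if $\theta=\sigma^p$ and $i=p$, the entry is $1$.
\end{itemize}
For $i<p$, the term $h_{ip}$ is the vertex of index $p-1-i$ of $h_i$, so omitting it
gives $d_{p-1-i}h_i$ and repeating it gives $s_{p-1-i}h_i$. The rows just computed are
therefore those of \eqref{eq:wbar}.
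\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The passage from $\cI$ to $\cdgl_{\leq1}$ rests on the following statement.

\begin{proposition}\label{prop:rep}
Let $E=(\hL(V),d)$ be a cdgl, with $V=V_{\geq0}$ finite dimensional and
$H_{>0}(V,\partial)=0$. Then the functor $\Hom_{\cdgl}(E,-)$ on $\cdgl_{\leq1}$ is
represented by an object of~$\cI$.
\end{proposition}

\begin{proof}
The Dynkin map
$v_1\otimes\dots\otimes v_n\mapsto\frac1n[v_1,[v_2,\dots,[v_{n-1},v_n]\dots]]$
retracts the complex $(V,\partial)^{\otimes n}$ onto $(\LL^n(V),\partial)$
(\cite[Appendix B]{Quillen}). By the K\"unneth formula, $(\LL^n(V),\partial)$ has no
homology in positive degrees.

Let $z\in E_1$ be a cycle in $F^nE$. Its component of length $n$ is a
$\partial$-cycle, hence equals $\partial w_n$ for some $w_n\in\LL^n(V)$ of degree $2$,
and $z-dw_n$ is a cycle in $F^{n+1}E$. Iterating, we get $z=d(w_n+w_{n+1}+\cdots)$.
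Thus
$$dE_2=\ker(d\colon E_1\to E_0).$$
In particular $J=dE_2\oplus E_{\geq2}$ is closed. It is a differential ideal, since
$E=E_{\geq0}$ and the elements of $E_0$ are cycles. The cdgl $E/J$ belongs to $\cI$ by
the displayed equality. Every morphism from $E$ to an object of $\cdgl_{\leq1}$
vanishes on $E_{\geq2}$, hence on $J$, so $E/J$ represents the functor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:rep} applies to $L\mapsto\langle L\rangle_k$, by
\eqref{eq:reduced} and \eqref{eq:acyclic}. It also applies to $L\mapsto B\cC(L)_k$.
Indeed, by \eqref{eq:underlying}, this functor is $\Hom_{\cdgl}(\hL(V),-)$, where the
complex $V$ has a basis made of $k$ elements of degree $0$, of $k(k-1)/2$ elements
$u_r$ of degree $1$, and of their boundaries $du_r$.

Let $S$ and $T$ be functors from $\cdgl_{\leq1}$ to sets, with $S$ represented by
$U\in\cI$. Since $\cI$ is full, $U$ also represents $S|_{\cI}$. By the Yoneda lemma,
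the restriction of natural transformations is a bijection,
\begin{equation}\label{eq:yoneda}
\Nat(S,T)\;\cong\;T(U)\;\cong\;\Nat(S|_{\cI},T|_{\cI}).
\end{equation}

Propositions~\ref{prop:edges} and~\ref{prop:arrays} give a natural simplicial
isomorphism $\varphi\colon\langle L\rangle\to B\cC(L)$ for $L\in\cI$; let $\psi$ be its
inverse. By the surjectivity of \eqref{eq:yoneda}, each $\varphi_k$ and each $\psi_k$
extends to a natural transformation on $\cdgl_{\leq1}$. The identities
$$\psi_k\varphi_k=\mathrm{id},\qquad\varphi_k\psi_k=\mathrm{id},\qquad
d_p\varphi_k=\varphi_{k-1}d_p,\qquad s_p\varphi_k=\varphi_{k+1}s_p,\qquad
\varphi_1=\mathrm{id}_{L_0}$$
hold on $\cI$, hence on $\cdgl_{\leq1}$ by the injectivity of \eqref{eq:yoneda}. So
$\varphi$ is the required isomorphism.

If $\varphi'$ is another natural isomorphism with $\varphi'_1=\mathrm{id}_{L_0}$, then
$\psi\varphi'$ fixes the edges of $\langle L\rangle$. It is the identity for $L\in\cI$
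by Proposition~\ref{prop:edges}, and so for every $L$ by \eqref{eq:yoneda}.
\end{proof}

\begin{remark}
The bijection \eqref{eq:yoneda} also matches our constructions with those of
\cite{FT}. The functor $L\mapsto L_1\times L_1$ is represented in $\cI$ by
Proposition~\ref{prop:rep}, so there is only one natural operation on $L_1$ such that
$d(a\perp b)=da*db$. The law $\perp$ of Section~\ref{sec:crossed} is therefore the one
introduced in \cite[Section 2]{FT}.

Next, for $f\in\langle L\rangle_k$ with $k\geq1$, put $y_1=1$ and $y_j=f(a_{01j})$ for
$j\geq2$. When $L\in\cI$, the equation \eqref{eq:triangle} reads
$dy_j=x_{01}h_{0j}^{-1}$, whence $d(y_{j+1}^{-1}\perp y_j)=h_{0,j+1}h_{0j}^{-1}$. The
first component of $\varphi(f)$ is thus
$$h_0=\bigl(y_k^{-1}\perp y_{k-1},\ \dots,\ y_2^{-1}\perp y_1,\ f(a_{01})\bigr)
\in\ner_{k-1}.$$
By \eqref{eq:yoneda}, this formula holds for every $L$. It is the twisting function of
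\cite[Section 6]{FT}.
\end{remark}

\end{document}
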